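\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{warning}[thm]{Warning}
\newenvironment{topic}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\mapa}{\map_{\ast}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_{p}}
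\newcommand{\bT}{\mathbf{\Theta}}
\newcommand{\hT}{\widehat{\mathbf{\Theta}}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rZ}{\widetilde{\ZZ}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\lin}[1]{\{#1\}}

\begin{document}

\title{Mapping algebras and principal fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc and Sen showed that for $R=\Fp$ or $\QQ$, a simply-connected
$R$-mapping algebra of finite type is realized by an essentially unique
$R$-complete space. We give a short proof which uses no resolutions. It rests
on an elementary observation: a mapping algebra, which is only required to
preserve products and loops, automatically preserves homotopy fibers. The
realizing space can therefore be built one principal fibration at a time. We
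also show that ``finite type'' cannot be weakened to ``allowable''.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be $\Fp$ or $\QQ$. Which simplicial sets are mapping spaces
$\mapa(Y,K(R,n))$, and what must be known about such a mapping space in order to
find $Y$? Blanc and Sen answered these questions in \cite{BS} by means of
\emph{mapping algebras}. These are simplicial functors $\fX$, defined on finite
products of the spaces $K(R,n)$, which preserve products and loops. Every space
$Y$ has a mapping algebra $\fM Y=\mapa(Y,-)$, and their recognition theorem
\cite[Theorem C]{BS} is the following converse:

\begin{thma}
For $R=\Fp$ or $\QQ$, every simply-connected mapping algebra $\fX$ of finite
type is weakly equivalent to $\fM Y$ for a simply-connected $R$-complete space
$Y$. Any other space realizing $\fX$ is $R$-equivalent to $Y$, and is weakly
equivalent to $Y$ if it is $R$-complete.
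\end{thma}
\noindent See Theorem \ref{treal} below.

\medskip
The proof in \cite{BS} begins with a free simplicial resolution of $\pi_{0}\fX$.
A long double induction realizes this resolution by a cosimplicial space, whose
total space is then analyzed using Bousfield's convergence theorem for the
homology spectral sequence \cite{Bo1} and his resolution model categories
\cite{Bo2}. The purpose of this note is to prove Theorem A without any of these.

\begin{topic}{The method}
The naive way to construct $Y$ is to approximate $\fX$ by maps $\fM Z\to\fX$.
If a cohomology class is missing from $Z$, one multiplies $Z$ by an
Eilenberg-Mac~Lane space. If a class $u$ is superfluous, one passes to the
homotopy fiber $Z'$ of $u$. The apparent obstacle is that $\fX$ is not defined
on $Z'$, so there is no evident map $\fM Z'\to\fX$. However, if we set
$\fX\lin{Z}:=\map(\fM Z,\fX)$ for an arbitrary space $Z$, we have:
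\end{topic}

\begin{thmb}
Let $\fX$ be any mapping algebra, and let $Z$ be obtained from a point by
taking homotopy fibers of maps to spaces $K(R,m)$ finitely many times. If $Z'$
is the homotopy fiber of a map $Z\to K(R,n)$, then $\fX\lin{Z'}$ is the homotopy
fiber of $\fX\lin{Z}\to\fX\lin{K(R,n)}$.
\end{thmb}
\noindent See Theorem \ref{tfiber} below.

\medskip
Theorem B needs only the Dold-Kan correspondence and the fact that maps into a
contractible Kan complex extend over inclusions. Once it is known, the naive
construction works, and the Serre spectral sequence identifies the result. We
make essential use of the fact that mapping algebras are strict
(cf.\ \cite[Remark 2.18]{BS}). Like Theorem C of \cite{BS}, our results say
nothing about lax ones.

\begin{warning}
In \cite[Theorem 6.12]{BS} the recognition theorem is also asserted for the
larger class of \emph{allowable} mapping algebras. That extension is false, both
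for $\Fp$ and for $\QQ$: see Proposition \ref{pallow}. All our references to
statements in \cite{BS} are to its first arXiv version.
\end{warning}

\begin{topic}{Related work}
Mapping algebras originate in \cite{BB}, and the dual recognition problem is
solved in \cite{BBD}. In \cite[\S 3]{BS} and in \cite{BBC}, values of a mapping
algebra on certain pullbacks of path fibrations are used, but they are supplied
as additional structure. An $\infty$-categorical counterpart of mapping algebras
is studied in \cite{Ba}.

The proof of Proposition \ref{pkernel} imitates the classical extension of a
functor on injectives to a left exact functor (cf.\ \cite{F}). Adding and killing
cohomology classes is the method of Sullivan \cite{Su2} and Mandell \cite{M} for
cochain algebras. Lemma \ref{llimit} is familiar in substance from the theory of
profinite completion (see \cite{AM,Su1,L}); we include a proof. None of the
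realization theorems in these works is used here.
\end{topic}

\begin{notation}
Spaces are pointed simplicial sets, and maps are pointed. The \emph{kernel} of a
map is the preimage of the base point. We write $B^{L}$ for $\mapa(L,B)$, and
$S^{k}$ for the $k$-fold smash power of $S^{1}=\Delta[1]/\partial\Delta[1]$.
The path space is $PB=B^{\Delta[1]}$, with $\Delta[1]$ based at $0$, and
$\Omega B=B^{S^{1}}$ is the kernel of the endpoint map $\ev:PB\to B$. The
\emph{homotopy fiber} of $Z\to B$ is $Z\times_{B}PB$. Cohomology has coefficients
in $R$, and an \emph{$R$-equivalence} is a map inducing an isomorphism on it.
\end{notation}

\begin{topic}{Organization}
Section \ref{svert} recalls the definitions and reduces the study of a mapping
algebra to that of its vertices. Theorem B is proved in Section \ref{sfib}, and
Theorem A in Section \ref{sreal}. Section \ref{sallow}, which is not needed for
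either proof, contains the counterexample.
\end{topic}

\section{Mapping algebras and their vertices}
\label{svert}

We use the conventions of \cite[\S 2]{BS}.

\begin{defn}
Fix simplicial abelian groups $K_{n}$ of type $K(R,n)$, with
$K_{n}\cong\Omega K_{n+1}$ for all $n\in\ZZ$; for instance,
$K_{n}=\colim_{j}\Omega^{j}\widetilde{R}[S^{n+j}]$. Let $\bT$ be the full
simplicial subcategory of spaces whose objects are the finite products of the
$K_{n}$, up to isomorphism. Its maps need not be homomorphisms.

A \emph{mapping algebra} is a pointed simplicial functor $B\mapsto\fX\lin{B}$
from $\bT$ to spaces which preserves finite products and loops. The last
condition means that for $L=S^{1}$ the map
\[
\alpha:\fX\lin{B^{L}}\to\fX\lin{B}^{L}~,
\]
adjoint to $L\to\mapa(B^{L},B)\to\mapa(\fX\lin{B^{L}},\fX\lin{B})$, is an
isomorphism. We abbreviate $\fX\lin{f}(x)$ to $f\cdot x$.
\end{defn}

Each $\fX\lin{B}$ is a simplicial abelian group, hence a Kan complex. In
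\cite{BS}, $\fX$ must also preserve monomorphisms. We never use this condition,
and it holds for all the mapping algebras we construct, since they arise from
the functors $\fM Y$ by products and sequential colimits.

\begin{defn}
Set $H^{n}\fX:=\pi_{0}\fX\lin{K_{n}}$, so that $H^{n}\fM Y=\rH^{n}(Y)$. We call
$\fX$ \emph{simply-connected} if $H^{n}\fX=0$ for $n\leq 1$, and of \emph{finite
type} if each $H^{n}\fX$ is finite-dimensional over $R$. A \emph{weak
equivalence} is a map of mapping algebras inducing an isomorphism on $H^{\ast}$.
Since $\pi_{i}\fX\lin{K_{n}}=H^{n-i}\fX$, such a map is a weak equivalence at
each object of $\bT$. A space $Y$ \emph{realizes} $\fX$ if $\fM Y$ and $\fX$ are
joined by a zigzag of weak equivalences.
\end{defn}

Let $\hT$ be the full simplicial subcategory of all retracts of objects of $\bT$.
Functors on $\bT$, and natural transformations between them, extend uniquely to
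$\hT$: the value of $\fX$ on the image of an idempotent $e$ is the image of
$\fX\lin{e}$. This extension still preserves finite products. Our first
observation is that $\hT$ contains the path spaces of its objects.

\begin{lemma}\label{lcot}
Let $L$ be a finite pointed simplicial set with torsion-free integral homology,
and let $C\in\hT$. Then $C^{L}\in\hT$, and
$\alpha:\fX\lin{C^{L}}\to\fX\lin{C}^{L}$ is an isomorphism for every mapping
algebra $\fX$.
\end{lemma}

\begin{proof}
Both claims pass to retracts of $C$, so we may take $C=\Omega B$ with $B\in\bT$.
As $\fX$ preserves loops, it suffices to prove them for $B$ and $L\wedge S^{1}$.

For a simplicial abelian group $N$, let $\uHom(N,B)$ be the simplicial mapping
space of homomorphisms, so that $\uHom(\rZ[L],B)=B^{L}$. Whenever $\uHom(N,B)$
lies in $\hT$, the formula for $\alpha$ defines a map
\[
\fX\lin{\uHom(N,B)}\to\uHom(N,\fX\lin{B})~,
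\]
natural in $N$, because $\fX$ preserves products and hence sums of maps into $B$.
Call $N$ \emph{good} if $\uHom(N,B)\in\hT$ and this map is an isomorphism. Each
$\rZ[S^{k}]$ is good, and so are finite direct sums and direct summands of good
groups.

Now pass to normalized chain complexes. A bounded complex of finitely generated
free abelian groups with torsion-free homology is a finite sum of complexes
$\ZZ[k]$ (one copy of $\ZZ$ in degree $k$) and $D^{k}$ (the identity of $\ZZ$,
from degree $k$ to degree $k-1$). The complex of $\rZ[S^{k}]$ has homology
$\ZZ[k]$, has rank $k!$ in degree $k$, and vanishes in higher degrees. So it has
$\ZZ[k]$ as a summand, and also $D^{k}$ if $k\geq 2$. The complex of
$\rZ[L\wedge S^{1}]$ vanishes in degree $0$, so it is a sum of complexes of just
these types. Thus $\rZ[L\wedge S^{1}]$ is good.
\end{proof}

\begin{corollary}\label{cvert}
For mapping algebras $\fX$ and $\fY$, each natural transformation
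$\fY\lin{-}_{0}\to\fX\lin{-}_{0}$ of set-valued functors on $\bT$ comes from a
unique map $\fY\to\fX$.
\end{corollary}

\begin{proof}
Extend the transformation to $\hT$. By Lemma \ref{lcot},
$\fX\lin{C}_{m}=\fX\lin{C^{\Delta[m]_{+}}}_{0}$, naturally in $\fX$. This forces
the definition on $m$-simplices. Under this identification the simplicial
operators, and the action of each $m$-simplex of $\mapa(C,D)$, are induced by
ordinary maps of $\hT$. Hence the transformation commutes with them.
\end{proof}

\section{Mapping algebras and homotopy fibers}
\label{sfib}

We now evaluate a mapping algebra on spaces which are cut out of objects of
$\hT$ by equations.

\begin{defn}
For any space $Z$, let $\fX\lin{Z}:=\map(\fM Z,\fX)$. Its $m$-simplices are the
maps of mapping algebras $\fM Z\to\fX^{\Delta[m]_{+}}$. This is a covariant
functor of $Z$ and of $\fX$, which agrees with the previous one on $\hT$ by the
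Yoneda Lemma. A vertex $z\in\fX\lin{Z}$, viewed as a map $\fM Z\to\fX$, sends
$u:Z\to C$ to $u\cdot z$.

A space is \emph{presentable} if it is the kernel of a map in $\hT$.
\end{defn}

\begin{prop}\label{pkernel}
If $j:Z\hookrightarrow B$ is the kernel of a map $g:B\to B'$ in $\hT$, then
$\fX\lin{j}$ is an isomorphism from $\fX\lin{Z}$ onto the kernel of $\fX\lin{g}$.
\end{prop}

\begin{proof}
Replacing $\fX$ by $\fX^{\Delta[m]_{+}}$, we need only consider vertices. As $gj$
factors through a point, $\fX\lin{j}$ lands in the kernel. So fix
$x\in\fX\lin{B}_{0}$ with $g\cdot x=\ast$. We must find a unique
$z\in\fX\lin{Z}_{0}$ with $j\cdot z=x$. We first claim:
\begin{itemize}
\item[$(\ast)$] If $E\in\hT$ is contractible and $f,f':B\to E$ agree on $Z$, then
$f\cdot x=f'\cdot x$.
\end{itemize}
Indeed, the embeddings $s=(\Id,\ast)$ and $s'=(\Id,g)$ of $B$ in $B\times B'$
have images which meet exactly in $Z\times\ast$. Thus $f$ and $f'$ define a map
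on the union of these images. Since $E$ is a contractible Kan complex, this map
extends to $h:B\times B'\to E$, with $hs=f$ and $hs'=f'$. But
$s\cdot x=(x,\ast)=s'\cdot x$, which proves $(\ast)$.

For each $C\in\bT$, write $C=\Omega C'$ and $C'=\Omega C''$, and consider
\[
C~\xrightarrow{~i_{C}~}~PC'~\xrightarrow{~d~}~PC''~,
\]
where $i_{C}$ is the inclusion and $d=i_{C'}\circ\ev$. By Lemma \ref{lcot} both
path spaces lie in $\hT$, and $\fX\lin{i_{C}}$ identifies $\fX\lin{C}$ with the
kernel of $\fX\lin{d}$.

Given $u:Z\to C$, extend $i_{C}u$ to a map $f:B\to PC'$. Then $df$ is constant on
$Z$, so $d\cdot(f\cdot x)=\ast$ by $(\ast)$. Hence there is a unique
$\varphi(u)\in\fX\lin{C}_{0}$ with
\[
i_{C}\cdot\varphi(u)~=~f\cdot x~,
\]
and by $(\ast)$ it does not depend on the choice of $f$.

To see that $\varphi$ is natural, let $v:C\to D$ be a map in $\bT$, and extend
$i_{D}v$ to $\bar{v}:PC'\to PD'$. Then $\bar{v}f$ extends $i_{D}vu$, so
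\[
i_{D}\cdot\varphi(vu)~=~\bar{v}f\cdot x~=~\bar{v}i_{C}\cdot\varphi(u)
~=~i_{D}\cdot(v\cdot\varphi(u))~.
\]
Corollary \ref{cvert} now gives $z\in\fX\lin{Z}_{0}$ with $u\cdot z=\varphi(u)$
for all $u$.

Choose a split injection $t:B\to C$ with $C\in\bT$. Taking $f=i_{C}t$ shows that
$tj\cdot z=t\cdot x$, so $j\cdot z=x$. Finally, any $z'$ with $j\cdot z'=x$
satisfies $i_{C}\cdot(u\cdot z')=fj\cdot z'=f\cdot x$ for all $u$ and $f$ as
above, so $z'=z$ by Corollary \ref{cvert}.
\end{proof}

\begin{thm}\label{tfiber}
Let $Z$ be presentable, and let $Z'$ be the homotopy fiber of a map $u:Z\to C$
with $C\in\bT$. Then $Z'$ is presentable, and for each mapping algebra $\fX$ the
natural map
\[
\fX\lin{Z'}~\to~\fX\lin{Z}\times_{\fX\lin{C}}P\fX\lin{C}
\]
is an isomorphism.
\end{thm}

\begin{proof}
Let $Z$ be the kernel of $g:B\to B'$, and extend $i_{C}u$ to $f:B\to PC'$ as
before. Then $Z'$ is the kernel of
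\[
B\times PC~\to~B'\times PC'~,\qquad
(b,w)\mapsto(g(b),\,f(b)-i_{C}\ev(w))~.
\]
By Proposition \ref{pkernel} and Lemma \ref{lcot}, $\fX\lin{Z'}$ consists of the
pairs $(x,\gamma)$ in $\fX\lin{B}\times P\fX\lin{C}$ with $g\cdot x=\ast$ and
$f\cdot x=i_{C}\cdot\ev(\gamma)$. The first equation says that $x$ comes from a
unique $z\in\fX\lin{Z}$. Since $\fX\lin{i_{C}}$ is injective, the second then
says that $u\cdot z=\ev(\gamma)$.
\end{proof}

\section{Realizing mapping algebras of finite type}
\label{sreal}

The space $Y$ will be the limit of a tower of homotopy fibers, so we begin with
the cohomology of such limits.

\begin{topic}{Finiteness conditions}\label{sfin}
Let $\hR$ be $\QQ$ if $R=\QQ$, and the $p$-adic integers $\ZZ_{p}$ if $R=\Fp$.
We use the following classical facts. The map $K(\ZZ,n)\to K(\hR,n)$ is an
$R$-equivalence for $n\geq 1$. A simply-connected space whose homotopy groups are
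finitely generated $\hR$-modules has cohomology of finite type (cf.\ \cite{Se}),
and is $R$-complete \cite[V, \S 3 and VI, \S 5]{BK}.

Call an abelian group \emph{$R$-finite} if it is a finite $p$-group, for $R=\Fp$,
or a finite-dimensional rational vector space, for $R=\QQ$. These groups are
closed under kernels, cokernels, and extensions, and any tower of them satisfies
the Mittag-Leffler condition. An \emph{$R$-finite space} is a simply-connected
Kan complex with $R$-finite homotopy groups.
\end{topic}

\begin{lemma}\label{llimit}
Let $Y$ be the limit of a tower of fibrations $Z_{0}\leftarrow Z_{1}\leftarrow
\dotsb$ of $R$-finite spaces, and assume that $\colim_{k}H^{\ast}(Z_{k})$ has
finite type. Then $Y$ is simply-connected and $R$-complete, and
$\colim_{k}H^{\ast}(Z_{k})\to H^{\ast}(Y)$ is an isomorphism.
\end{lemma}

\begin{proof}
The Mittag-Leffler condition gives $\pi_{n}Y=\lim_{k}\pi_{n}Z_{k}$, so $Y$ is
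simply-connected. Write $Y^{(n)}$ for the $n$-th Postnikov section. By
\S\ref{sfin}, it suffices to show for all $n$ that $\pi_{n}Y$ is a finitely
generated $\hR$-module, and that
$\colim_{k}H^{\ast}(Z_{k}^{(n)})\cong H^{\ast}(Y^{(n)})$. We use induction, the
case $n=1$ being trivial.

Put $G_{k}=\pi_{n}Z_{k}$ and $G=\pi_{n}Y$. The fibrations
$Z_{k}^{(n)}\to Z_{k}^{(n-1)}$ give exact sequences
\[
H^{n}(Z_{k})~\to~\Hom(G_{k},R)~\to~H^{n+1}(Z_{k}^{(n-1)})~.
\]
The outer terms have finite-dimensional colimits, by hypothesis and by induction,
so the middle term does too. Moreover, $(G_{k})$ is pro-isomorphic to the tower
of images of $G$. If $R=\QQ$, these images have bounded dimension, so $G$ is
finite-dimensional and $(G_{k})$ is pro-isomorphic to the constant tower $G$.
If $R=\Fp$, the abelian pro-$p$ group $G$ has only finitely many continuous
homomorphisms to $\Fp$. By Nakayama's Lemma it is a finitely generated
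$\ZZ_{p}$-module with the $p$-adic topology, so $(G_{k})$ is pro-isomorphic to
$(G/p^{k}G)$.

We claim that $\colim_{k}H^{\ast}(K(G_{k},n))\cong H^{\ast}(K(G,n))$. This is
clear if $R=\QQ$ or if $G$ is finite. By the K\"unneth formula and
\S\ref{sfin}, it remains to show that
$\colim_{k}H^{\ast}(K(\ZZ/p^{k},n))\cong H^{\ast}(K(\ZZ,n))$ for $R=\Fp$. In the
tower of fibration sequences
\[
K(p^{k}\ZZ,n)~\to~K(\ZZ,n)~\to~K(\ZZ/p^{k},n)~,
\]
each map between successive fibers is multiplication by $p$ on the $H$-space
$K(\ZZ,n)$. This sends reduced mod $p$ cohomology classes to decomposables, so
its $j$-fold iterate is zero in degrees below $2^{j}$. The reduced cohomology of
the fibers thus vanishes in the colimit, and the colimit of the Serre spectral
sequences proves the claim.

Finally, map the colimit of the Serre spectral sequences of
$Z_{k}^{(n)}\to Z_{k}^{(n-1)}$ to that of $Y^{(n)}\to Y^{(n-1)}$. Each
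$E_{2}$-term is the tensor product of the cohomology of the base and that of the
fiber. By the claim and the induction hypothesis we have an isomorphism on
$E_{2}$, which completes the induction.
\end{proof}

\begin{thm}\label{treal}
Let $R=\Fp$ or $\QQ$, and let $\fX$ be a simply-connected mapping algebra of
finite type. Then there are a simply-connected $R$-complete space $Y$ and weak
equivalences of mapping algebras
\[
\fX~\longleftarrow~\fN~\longrightarrow~\fM Y~.
\]
If $Y'$ also realizes $\fX$, there is an $R$-equivalence $Y'\to Y$, which is a
weak equivalence if $Y'$ is $R$-complete.
\end{thm}

In particular, $\fX\lin{K_{n}}\simeq\mapa(Y,K(R,n))$ for every $n$.

\begin{proof}
\textbf{Existence.}
Consider pairs $(Z,z)$, where $Z$ is a presentable $R$-finite space and
$z\in\fX\lin{Z}_{0}$. Such a pair induces $z_{\ast}:\rH^{\ast}(Z)\to H^{\ast}\fX$.
Theorem \ref{tfiber} gives two ways of forming a new pair $(Z',z')$, with a
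fibration $Z'\to Z$ taking $z'$ to $z$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item \emph{Adding a class.} Let $x\in\fX\lin{K_{n}}_{0}$, with $n\geq 2$. The
homotopy fiber of the constant map $Z\to K_{n+1}$ is $Z'=Z\times K_{n}$, so
$\fX\lin{Z'}=\fX\lin{Z}\times\fX\lin{K_{n}}$. Set $z'=(z,x)$. Then $[x]$ is in
the image of $z'_{\ast}$.
\item \emph{Killing a class.} Let $u:Z\to K_{n}$ represent a nonzero class in the
kernel of $z_{\ast}$, so $n\geq 2$. This class vanishes on the homotopy fiber
$Z'$ of $u$. A path from the base point to $u\cdot z$ lifts $z$ to a vertex $z'$
of $\fX\lin{Z'}$. The long exact homotopy sequence shows that $Z'$ is $R$-finite.
In particular $\pi_{1}Z'=0$ even if $n=2$, since then
$\pi_{2}u:\pi_{2}Z\to R$ is nonzero, and therefore onto.
\end{enumerate}

Start with $Z=\ast$. For $r=2,3,\dotsc$ in turn, first add the members of a basis
of $H^{r}\fX$. Then choose a basis for the kernel of $z_{\ast}$ in degrees
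$\leq r$, and kill its members one by one, skipping any which have already become
zero. Both bases are finite. Inserting identity maps if necessary, we obtain a
tower of pairs $(Z_{k},z_{k})_{k\geq 0}$.

Let $\fN:=\colim_{k}\fM Z_{k}$. This is a mapping algebra, since sequential
colimits commute with finite products and loops, and
$H^{\ast}\fN=\colim_{k}\rH^{\ast}(Z_{k})$. The $z_{k}$ define a map $\fN\to\fX$.
It is a weak equivalence, because every class in $H^{\ast}\fX$ is eventually hit,
and every class in a kernel is eventually killed. Lemma \ref{llimit} now shows
that $Y:=\lim_{k}Z_{k}$ is simply-connected and $R$-complete, and that
$\fN\to\fM Y$ is a weak equivalence.

\medskip\noindent\textbf{Uniqueness.}
For any mapping algebra $\fY$ we have $\map(\fN,\fY)=\lim_{k}\fY\lin{Z_{k}}$.
By Theorem \ref{tfiber} and induction on $k$, this is the limit of a tower of
fibrations of Kan complexes, and a weak equivalence $\fY'\to\fY$ induces a weak
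equivalence at each level. It therefore induces a bijection on
$\pi_{0}\map(\fN,-)$. Maps in the same component agree on $H^{\ast}$, so there is
a weak equivalence $\fN\to\fY'$ if and only if there is one $\fN\to\fY$.

Thus if $Y'$ realizes $\fX$, there is a weak equivalence $\fN\to\fM Y'$.
Proposition \ref{pkernel} gives $(\fM Y')\lin{Z_{k}}=\mapa(Y',Z_{k})$, so
$\map(\fN,\fM Y')=\mapa(Y',Y)$. Our weak equivalence therefore factors as
$\fN\to\fM Y\xrightarrow{f^{\ast}}\fM Y'$ for some $f:Y'\to Y$, which must be an
$R$-equivalence. An $R$-equivalence between $R$-complete spaces is a weak
equivalence, by \cite[I, 5.5]{BK}.
\end{proof}

\section{Allowable mapping algebras}
\label{sallow}

In \cite[Definition 6.2]{BS}, $\fX$ is called \emph{allowable} if $H^{\ast}\fX$,
with its primary operations (products and, for $R=\Fp$, Steenrod operations), is
a limit of algebras of finite total dimension, over a poset with finite
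under-categories. This condition is prompted by the fact that a dual vector space
cannot have dimension $\aleph_{0}$ (cf.\ \cite[Remark 6.5]{BS}). We show that the
same obstruction reappears for secondary operations.

\begin{topic}{Massey products}
Let $E$ be the homotopy fiber of a map $(K_{3})^{3}\to(K_{6})^{2}$ representing
$(\iota_{1}\iota_{2},\iota_{2}\iota_{3})$, and let $\theta:E\to K_{8}$ represent
an element of $\langle\iota_{1},\iota_{2},\iota_{3}\rangle$. If
$H^{5}\fX=H^{6}\fX=0$, then $\pi_{0}\fX\lin{E}\cong(H^{3}\fX)^{3}$ by Theorem
\ref{tfiber}. So $\theta$ defines an operation
$\langle-,-,-\rangle:(H^{3}\fX)^{3}\to H^{8}\fX$, natural for maps between such
mapping algebras. For $\fX=\fM Y$ it is the usual Massey product, which has no
indeterminacy here.
\end{topic}

\begin{lemma}\label{lrank}
If $H^{5}(Y)=H^{6}(Y)=0$ and $a,b\in H^{3}(Y)$, the span of the classes
$\langle a,b,c\rangle$, for $c\in H^{3}(Y)$, does not have dimension $\aleph_{0}$.
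\end{lemma}

\begin{proof}
Use the same letters for representing cocycles, and choose cochains with
$\delta\sigma=ab$ and $\delta\tau=bc$, so
$\langle a,b,c\rangle=[\sigma c+a\tau]$. For an $8$-cycle $y$ we can write
$y\cap a=\partial w$, since $H_{5}(Y;R)=0$. Then
\[
(\sigma c+a\tau)(y)~=~c(y\cap\sigma+w\cap b)~.
\]
The chain on the right is independent of $c$, and it is a cycle because the left
side vanishes when $c$ is a coboundary. Hence $\langle a,b,-\rangle$ is the
transpose of a linear map $T:H_{8}(Y;R)\to H_{3}(Y;R)$. Its image is dual to that
of $T$, so its dimension is finite or uncountable.
\end{proof}

\begin{prop}\label{pallow}
For $R=\Fp$ or $\QQ$, there is a simply-connected allowable mapping algebra which
no space realizes.
\end{prop}

\begin{proof}
Take a wedge of $3$-spheres with inclusions $\xi,\eta,\zeta_{1},\dotsc,\zeta_{j}$,
and form $C_{j}$ by attaching an $8$-cell along each Whitehead product
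$[\xi,[\eta,\zeta_{i}]]$. (We identify CW complexes with their singular sets.)
Let $a,b,c_{1},\dotsc,c_{j}$ be the dual basis of $H^{3}(C_{j})$. By \cite{UM},
$\langle a,b,c_{1}\rangle$ generates $H^{8}(C_{1})$. Restricting to the $j$
copies of $C_{1}$ in $C_{j}$, we see that the classes $\langle a,b,c_{i}\rangle$
form a basis of $H^{8}(C_{j})$.

Collapsing the last sphere of $C_{j+1}$ makes its last attaching map
nullhomotopic, and so gives a retraction $C_{j+1}\to C_{j}$. Using these maps, set
\[
\fY:=\colim_{j}\fM C_{j}~,\qquad W:=\bigvee_{i=1}^{\infty}(S^{3}\vee S^{8})~,
\qquad\fX:=\fM W\times\fY~.
\]
Then $H^{\ast}\fX$ is concentrated in degrees $3$ and $8$, and has dimension
$2^{\aleph_{0}}$ in each. Its products vanish for degree reasons. So do its
Steenrod operations of positive degree, this time because $W$ and each
$\Sigma C_{j}$ are wedges of spheres up to homotopy. Thus $H^{\ast}\fX$ is
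isomorphic, with its primary operations, to
$\rH^{\ast}(W)=\lim_{j}\rH^{\ast}(\bigvee_{i\leq j}(S^{3}\vee S^{8}))$, and $\fX$
is allowable.

On the other hand, the values of $\langle(0,a),(0,b),-\rangle$ span
$0\times H^{8}\fY$, which has dimension $\aleph_{0}$. Weak equivalences preserve
the Massey product, so by Lemma \ref{lrank} no space realizes $\fX$.
\end{proof}

\end{document}
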